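\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
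\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Quantum Markov Semigroups as Gradient Flows]{A Short Proof that Symmetric Quantum Markov Semigroups are Gradient Flows of the Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wirth's theorem that a tracially symmetric quantum Markov semigroup satisfying a Bakry--Émery-type gradient estimate is an $\EVI$ gradient flow of the entropy for the noncommutative transport metric. Everything is deduced from one inequality for a fixed test operator, which is obtained by averaging in time and truncating the logarithm. The parallelogram law absorbs the truncation error, so no theory of the Fisher information is required. The separability assumption can be dropped. We also recover the geodesic convexity of the entropy and prove a converse.
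\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO98} discovered that the heat equation describes the steepest descent of the entropy in Wasserstein space. Transport metrics with the same property were later found for finite Markov chains \cite{Maa11,Mie11,CHLZ12} and for matrix algebras \cite{CM17,CM20}. Wirth \cite{Wir18} constructed such a metric $\W$ for symmetric quantum Markov semigroups $(P_t)$ on tracial von Neumann algebras. His main theorem \cite[Theorem 6.26]{Wir18} states that, for a finite trace and under a regularity condition on the test algebra, the gradient estimate $\GE(K,\infty)$ implies the evolution variational inequality
\[
\frac12\frac{d^+}{dt}\W(P_t\rho,\sigma)^2+\frac K2\W(P_t\rho,\sigma)^2+\Ent(P_t\rho)\le\Ent(\sigma).
\]

The difficulty is that the densities along a transport curve are merely integrable. To deal with it, \cite{Wir18} extends the Fisher information to $L^1$ and proves its convexity, its lower semicontinuity and the entropy dissipation identity. The proof then uses lower semicontinuity of the action, two mollifications, a preliminary entropy regularization estimate, and a weak compactness argument that identifies $\partial\log\sigma$ for unbounded $\sigma$. We know of no other proof in this generality. Later work such as \cite{WZ21} quotes this one, and \cite{Hor19} treats approximately finite-dimensional algebras.

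The proof given here replaces these steps by a single estimate. Let $(\rho_s)$ be a curve of speed $c$, let $\sigma_s=P_s\rho_s$, and fix a test operator $a$. With $\varphi=a+\log\sigma_s$, the gradient estimate formally yields
\begin{align*}
\frac{d}{ds}\bigl(\tau(a\sigma_s)+\Ent(\sigma_s)\bigr)
&\le\tfrac12e^{-2Ks}c^2+\tfrac12\norm{\partial\varphi}_{\sigma_s}^2-\langle\partial\varphi,\partial\log\sigma_s\rangle_{\sigma_s}\\
&=\tfrac12e^{-2Ks}c^2+\tfrac12\norm{\partial a}_{\sigma_s}^2-\tfrac12\norm{\partial\log\sigma_s}_{\sigma_s}^2 .
\end{align*}
The last term is the Fisher information, and the theorem does not need it. We use it up instead to pay for replacing $\log\sigma_s$ by a bounded operator (Lemma \ref{key}). What remains involves only $\tau(a\sigma_s)$, $\norm{\partial a}_{\sigma_s}$ and the entropy, so approximations can be removed by $L^1$-convergence with $a$ held fixed. The resulting inequality gives at once the admissibility of $(\sigma_s)$, the bound on its action, and the monotonicity of the entropy.

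Several ingredients are due to others. The curve $P_s\rho_s$ comes from the Eulerian calculus of Daneri--Savaré \cite{DS08}, which builds on \cite{OW05}. Action estimates with test functions containing a logarithm are used for local Dirichlet forms in \cite{AGS15,AES16}. Truncated entropies, the bound \eqref{dissipation}, and versions of Lemmas \ref{continuity}, \ref{trace} and \ref{feller} appear in \cite{Wir18}. We prove all of these here and use no result of that paper. Our contribution is Lemma \ref{key} and the reduction of the theorem to inequality \eqref{master}.

Section \ref{setting} contains the definitions and the facts we quote. Section \ref{static} is about estimates that do not involve curves, and Section \ref{flow} proves the main result, Theorem \ref{main}. Section \ref{geodesics} is a complement. It derives the geodesic convexity of the entropy and all implications of \cite[Theorem 7.12]{Wir18}, and it reverses one of them.

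\section{Quantum Dirichlet forms and the transport metric}\label{setting}

This section fixes the setting, which is that of \cite{Wir18} without the assumption that $L^1$ is separable.

Let $\M$ be a von Neumann algebra with a normal faithful finite trace $\tau$, and write $L^p=L^p(\M,\tau)$. The subscripts $h$ and $+$ indicate self-adjoint and positive elements. The set of density operators is $\D=\{\rho\in L^1_+\mid\tau(\rho)=1\}$. For $\rho\in L^1_+$ let $\Ent(\rho)=\tau(\rho\log\rho)\in(-\infty,\infty]$, and let $D(\Ent)=\{\rho\in\D\mid\Ent(\rho)<\infty\}$.

Let $\E$ be a quantum Dirichlet form. That is, $\E$ is the closed form of a positive self-adjoint operator $\cL$ on $L^2$ such that the maps $P_t=e^{-t\cL}$ restrict to normal, unital, completely positive, $\tau$-symmetric maps on $\M$. They extend to a strongly continuous semigroup of trace-preserving contractions on $L^1$. Its generator is again written $-\cL$, and its domain is written $D(\cL^{(1)})$. By the spectral theorem, $a\in L^2_h$ lies in $D(\E)$ if and only if $r^{-1}\tau(a(a-P_ra))$ stays bounded as $r\searrow0$, and $\E(a,b)=\lim_{r\searrow0}r^{-1}\tau(a(b-P_rb))$ for $a,b\in D(\E)_h$.

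We quote the differential calculus of Cipriani and Sauvageot \cite[Theorems 4.7, 8.2, 8.3, Lemma 7.2]{CS03}. The space $\cC=D(\E)\cap\M$ is a $*$-algebra. There are a Hilbert space $\cH$, commuting unital $*$-representations $L$ of $\cC$ and $R$ of its opposite algebra, an anti-unitary involution $J$ with $JL(a)J=R(a)^*$, and a map $\partial\colon D(\E)\to\cH$ such that
\[
\E(a,b)=\langle\partial a,\partial b\rangle,\qquad J\partial a=\partial(a^*),\qquad\partial(ab)=L(a)\partial b+R(b)\partial a
\]
for $a,b\in\cC$, the first identity holding on all of $D(\E)$. We have $\partial1=0$. If $a\in\cC_h$ and $f$ is $C^1$ on an interval containing the spectrum of $a$, then $f(a)\in\cC$ and
\begin{equation}\label{chain}
\partial f(a)=\tilde f(L(a),R(a))\partial a,\qquad \tilde f(x,y)=\frac{f(x)-f(y)}{x-y},\quad\tilde f(x,x)=f'(x).
\end{equation}
As in \cite{Wir18}, we always assume that $\tau$ is \emph{energy dominant}, meaning that $L$ and $R$ extend to normal representations on $\M$ and its opposite algebra.

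Let $\AM(x,y)=(x+y)/2$ and $\LM(x,y)=\int_0^1x^\alpha y^{1-\alpha}\,d\alpha$. Then $\LM\le\AM$, and $\LM\cdot\widetilde{\log}=1$ on $(0,\infty)^2$. The logarithmic mean is an operator mean, and operator means are jointly monotone and concave \cite[Theorem 3.5]{KA80}. Therefore
\begin{equation}\label{KA}
\M_+\to B(\cH),\quad\rho\mapsto\LM(L(\rho),R(\rho))\quad\text{is increasing and concave.}
\end{equation}
For $\rho\in L^1_+$ and $\xi\in\cH$ let $\mu_{\rho,\xi}$ be the joint spectral measure of $L(\rho)$ and $R(\rho)$ in the vector $\xi$, and put
\[
\norm{\xi}_\rho^2=\int\LM\,d\mu_{\rho,\xi}\in[0,\infty].
\]
This is a closed quadratic form in $\xi$, and it is positively homogeneous in $\rho$. By the symmetry of $\LM$ it is invariant under $J$. Hence the inner product $\langle\partial a,\partial b\rangle_\rho$ is real for self-adjoint $a,b$.

For $\theta\in\{\AM,\LM\}$ let $\A_\theta$ be the space of all $a\in\cC$ for which $\norm a_\theta^2=\sup_{\rho\in\D}\int\theta\,d\mu_{\rho,\partial a}$ is finite. Both spaces are closed under adjoints, and $\A_\AM\subset\A_\LM$. Let $\tilde\cH_\rho$ be the Hilbert space obtained from $\{\xi\mid\norm\xi_\rho<\infty\}$ by separation and completion, and let $\cH_\rho$ be the closure of $\partial\A_\AM$ in it.

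\begin{definition}[Transport metric]
A curve $(\rho_s)_{s\in[0,T]}$ in $\D$ is \emph{admissible} if there are vectors $\xi_s\in\cH_{\rho_s}$ such that the \emph{speed} $c(s)=\norm{\xi_s}_{\rho_s}$ is in $L^2(0,T)$ and
\begin{equation}\label{CE}
\tau(a(\rho_\beta-\rho_\alpha))=\int_\alpha^\beta\langle\partial a,\xi_s\rangle_{\rho_s}\,ds
\end{equation}
for all $a\in\A_\AM$ and $\alpha<\beta$, with a measurable integrand. On other intervals this is required locally. The distance $\W(\rho,\sigma)\in[0,\infty]$ is the infimum of $\int_0^1c$ over all admissible curves from $\rho$ to $\sigma$.
\end{definition}

Admissible curves can be reversed, concatenated and reparametrized. In particular, $\W$ is an extended pseudometric and $\W(\rho_\alpha,\rho_\beta)\le\int_\alpha^\beta c$. Using $\int_0^s(c+\delta)$ with small $\delta>0$ as the new time and rescaling, we see that two points with $\W(\rho,\sigma)<\lambda$ are joined by an admissible curve on $[0,1]$ of speed at most $\lambda$.

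\begin{definition}[The two hypotheses]
The logarithmic mean is \emph{regular} for $\E$ if every $a\in\A_\LM$ is the $\sigma$-weak limit of a sequence $(a_n)$ in $\A_\AM$ with $\sup_n\norm{a_n}_\LM<\infty$ and $\partial a_n\to\partial a$ weakly in $\tilde\cH_\rho$ for all $\rho\in\D$.

The form $\E$ satisfies $\GE(K,\infty)$, where $K\in\IR$, if
\[
\norm{\partial P_ta}_\rho\le e^{-Kt}\norm{\partial a}_{P_t\rho}\qquad(a\in D(\E),\ \rho\in L^1_+,\ t\ge0).
\]
\end{definition}

\begin{definition}[$\EVI_K$ gradient flow]
The semigroup $(P_t)$ is an \emph{$\EVI_K$ gradient flow} of $\Ent$ if each $P_t$ is a $\W$-continuous map of $D(\Ent)$ and the following holds for every $\rho\in D(\Ent)$. The curve $(P_t\rho)_{t\ge0}$ is locally absolutely continuous for $\W$ on $[0,\infty)$, the entropy decreases along it, and
\begin{equation}\label{EVI}
\frac12\frac{d^+}{dt}\W(P_t\rho,\sigma)^2+\frac K2\W(P_t\rho,\sigma)^2+\Ent(P_t\rho)\le\Ent(\sigma)
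\end{equation}
for all $t\ge0$ and all $\sigma\in\D$ with $\W(\rho,\sigma)<\infty$. Here $d^+/dt$ is the upper right derivative.
\end{definition}

\section{Operator means and the truncated logarithm}\label{static}

The estimates of this section use neither of the two hypotheses. We truncate with the operator concave functions
\[
\chi_\eta(x)=\frac{x}{1+\eta x},\qquad\eta>0.
\]
They satisfy $\chi_\eta\circ\chi_\kappa=\chi_{\eta+\kappa}$. By monotone convergence,
\begin{equation}\label{monotone}
\norm\xi_{\chi_\eta(\rho)}\nearrow\norm\xi_\rho\quad\text{as }\eta\searrow0 .
\end{equation}

\begin{lemma}[Continuity and concavity]\label{continuity}
Let $\xi\in\cH$ and $q(\rho)=\norm\xi_\rho^2$.
\begin{enumerate}
\item[(a)] The functionals $\Ent$ and $q$ are lower semicontinuous on $L^1_+$. If $\xi\in\partial\A_\AM$, then $q$ is continuous.
\item[(b)] The functional $q$ is concave and increasing. For every continuous map $z\mapsto\rho_z$ from a compact rectangle $Q$ to $L^1_+$,
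\[
\frac1{\abs Q}\int_Qq(\rho_z)\,dz\le q\Bigl(\frac1{\abs Q}\int_Q\rho_z\,dz\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho_n\to\rho$ in $L^1_+$. By the resolvent identity, the contractions $(1+\rho_n)^{-1}$ converge to $(1+\rho)^{-1}$ in $L^1$, hence in $L^2$ and $\sigma$-strongly. Their images under the normal representations $L$ and $R$ converge strongly. By the Stone--Weierstrass theorem and equality of the total masses, $\mu_{\rho_n,\xi}\to\mu_{\rho,\xi}$ weakly. The same holds for the spectral distributions under $\tau$. Integrals of continuous functions that are bounded below are lower semicontinuous under weak convergence, and this proves the first claim.

If $\xi\in\partial\A_\AM$, the positive functional $x\mapsto\frac12\langle(L(x)+R(x))\xi,\xi\rangle$ on $\M$ is dominated by a multiple of $\tau$. It therefore extends continuously to $L^1$, and by truncation the extension equals $\int\AM\,d\mu_{\rho,\xi}$ on $L^1_+$. Since $\int(\AM-\LM)\,d\mu_{\rho,\xi}$ is lower semicontinuous, $q$ is also upper semicontinuous.

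(b) The functional $q\circ\chi_\eta$ is the integral of a bounded continuous function against $\mu_{\rho,\xi}$, so it is continuous on $L^1_+$. It is concave on the dense subset $\M_+$ by \eqref{KA}, hence on $L^1_+$. Riemann sums give the integral inequality for $q\circ\chi_\eta$, and both properties pass to $q$ by \eqref{monotone}. Finally, a nonnegative, homogeneous, concave functional on a cone is increasing.
\end{proof}

The next lemma reduces two trace inequalities to scalar ones by a standard device (compare \cite{DL92}).

\begin{lemma}[Trace inequalities]\label{trace}
Let $\rho,\sigma\in L^1_+$ with $\rho,\sigma\ge\eps>0$.
\begin{enumerate}
\item[(a)] Let $F\in C^1([\eps,\infty))$ be convex with bounded derivative, and let $\Phi$ be a normal, positive, unital, trace-preserving map on $\M$, extended to $L^1$. Then
\[
\tau(F(\sigma))-\tau(F(\rho))\ge\tau\bigl(F'(\rho)(\Phi(\sigma)-\rho)\bigr).
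\]
\item[(b)] Let $f,g$ be increasing on $[\eps,\infty)$, with $f$ bounded and $g(\sigma)\in L^1$. Then $\tau\bigl(f(\sigma)(g(\sigma)-P_rg(\sigma))\bigr)\ge0$ for $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(A,B)\mapsto\tau(1_A(\rho)\Phi(1_B(\sigma)))$ is nonnegative and is a finite Borel measure in each variable. Every such map extends to a measure $\nu$ on $[\eps,\infty)^2$, see \cite[Chapter 2, Theorem 1.10]{BCR84}. The marginals of $\nu$ are the distributions of $\rho$ and $\sigma$. For (a), integrate $F(y)-F(x)\ge F'(x)(y-x)$ against $\nu$. For (b), take $\rho=\sigma$ and $\Phi=P_r$. Then $\nu$ is symmetric, and the trace in question equals $\frac12\int(f(x)-f(y))(g(x)-g(y))\,d\nu$.
\end{proof}

We come to the estimate that takes the place of the Fisher information.

\begin{lemma}[Truncated logarithm]\label{key}
Let $u\in D(\cL^{(1)})$ with $u\ge\eps>0$, let $\eta>0$, and put $w=\chi_\eta(u)$ and $\ell=\log w$. Then $w,\ell\in\cC$, and every $b\in\cC_h$ with $\norm{\partial b}_u<\infty$ satisfies
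\[
\norm{\partial(b+\ell)}_u^2\le2\norm{\partial b}_u^2-\norm{\partial b}_w^2+2\E(b,w)+2\tau(\ell\,\cL u).
\]
\end{lemma}

\begin{proof}
Let $\kappa>0$ and $v=\chi_\kappa(u)$. The function $x-\chi_\kappa(x)$ is increasing, so Lemma \ref{trace}(b) gives
\[
\frac1r\tau\bigl(f(u)(v-P_rv)\bigr)\le\frac1r\tau\bigl(f(u)(u-P_ru)\bigr)\xrightarrow[r\searrow0]{}\tau(f(u)\cL u)
\]
for bounded increasing $f$. The choice $f=\chi_\kappa$ shows that $v\in\cC$. In particular $w\in\cC$, and $\ell\in\cC$ by the chain rule. The choice $f=\log\chi_\eta$ now shows that $\E(\ell,v)\le\tau(\ell\,\cL u)$.

For $\kappa<\eta$ we have $\ell=h(v)$ with $h=\log\chi_{\eta-\kappa}$. Since $0\le h'(x)\le1/x$, we have $\LM\cdot\tilde h^2\le\tilde h$, and \eqref{chain} gives $\norm{\partial\ell}_v^2\le\E(\ell,v)$. Letting $\kappa\searrow0$, we obtain
\begin{equation}\label{dissipation}
\norm{\partial\ell}_u^2\le\tau(\ell\,\cL u).
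\end{equation}
The chain rule also gives $\langle\partial b,\partial\ell\rangle_w=\E(b,w)$. As $w\le u$, it follows that
\[
\norm{\partial(b-\ell)}_u^2\ge\norm{\partial(b-\ell)}_w^2\ge\norm{\partial b}_w^2-2\E(b,w).
\]
Insert this and \eqref{dissipation} into the parallelogram law
\[
\norm{\partial(b+\ell)}_u^2=2\norm{\partial b}_u^2+2\norm{\partial\ell}_u^2-\norm{\partial(b-\ell)}_u^2.\qedhere
\]
\end{proof}

\section{Gradient flow of the entropy}\label{flow}

We first show how to recognize admissible curves, and then transfer the continuity equation along the semigroup. After that we prove the action estimate and deduce the main theorem.

\subsection{Admissible curves}

The construction of the velocity field below is the usual one from \cite[Theorem 8.3.1]{AGS08}.

\begin{lemma}\label{criterion}
Let $(\sigma_s)_{s\in[0,T]}$ be a curve in $\D$ such that $s\mapsto\norm{\partial a}_{\sigma_s}$ is measurable for all $a\in\A_\AM$. Suppose that $m\colon[0,T]\to\IR$ satisfies
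\[
2\tau(a(\sigma_\beta-\sigma_\alpha))-\int_\alpha^\beta\norm{\partial a}_{\sigma_s}^2\,ds\le m(\beta)-m(\alpha)
\]
for all self-adjoint $a\in\A_\AM$ and all $\alpha<\beta$. Then $(\sigma_s)$ is admissible, with a velocity field $\xi$ such that $\int_\alpha^\beta\norm{\xi_s}_{\sigma_s}^2\,ds\le m(\beta)-m(\alpha)$.
\end{lemma}

\begin{proof}
Consider the real vector space of step functions $f=\sum_ja_j1_{[s_{j-1},s_j)}$ with self-adjoint $a_j\in\A_\AM$. On it define
\[
(f,g)=\int_0^T\langle\partial f_s,\partial g_s\rangle_{\sigma_s}\,ds,\qquad\Lambda(f)=\sum_j\tau(a_j(\sigma_{s_j}-\sigma_{s_{j-1}})).
\]
Summing the hypothesis over a partition gives
\begin{equation}\label{step}
2\Lambda(f)-(f,f)\le m(\beta)-m(\alpha)\quad\text{if $f$ vanishes outside }[\alpha,\beta).
\end{equation}
By scaling, the linear functional $\Lambda$ is bounded. The Riesz theorem provides a Cauchy sequence $(f^n)$ with $\Lambda=\lim_n(\,\cdot\,,f^n)$. Along a subsequence with summable increments, $\partial f^n_s$ converges to some $\xi_s\in\cH_{\sigma_s}$, both for almost every $s$ and in square mean. Thus $\xi$ has the required measurability, and $\Lambda(f)=\int_0^T\langle\partial f_s,\xi_s\rangle_{\sigma_s}\,ds$. Taking $f=a1_{[\alpha,\beta)}$ gives \eqref{CE} for self-adjoint $a$, hence for all $a\in\A_\AM$. Taking $f=f^n1_{[\alpha,\beta)}$ in \eqref{step} and letting $n\to\infty$ gives the bound.
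\end{proof}

In particular, a measurable curve in the above sense is admissible with speed at most $c\in L^2(0,T)$ if
\begin{equation}\label{speed}
\tau(a(\sigma_\beta-\sigma_\alpha))\le\int_\alpha^\beta c(s)\norm{\partial a}_{\sigma_s}\,ds
\end{equation}
for all self-adjoint $a\in\A_\AM$ and $\alpha<\beta$. To see this, take $m(s)=\int_0^sc^2$.

\subsection{Consequences of the gradient estimate}

For the rest of Section \ref{flow} we assume that the logarithmic mean is regular and that $\GE(K,\infty)$ holds. We write
\[
k(t)=\int_0^te^{2Ks}\,ds,\qquad\text{so that}\qquad\frac1{k(t)}-\frac1t\to-K\quad\text{as }t\searrow0.
\]
The next lemma is \cite[Proposition 6.7]{Wir18}, and its proof is the classical semigroup interpolation.

\begin{lemma}[Feller property]\label{feller}
If $a\in\M_h$ and $t>0$, then $P_ta\in\A_\LM$ and $2k(t)\norm{P_ta}_\LM^2\le\norm a_\M^2$.
\end{lemma}

\begin{proof}
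Let $\rho\in\M_+$. For $0<s<t$ put $b=P_{t-s}a$ and $w=P_s\rho$. These curves are bounded in $\M$ and differentiable in $L^2$. The product rule, $\LM\le\AM$ and $\GE(K,\infty)$ give
\begin{align*}
\frac d{ds}\tau(b^2w)&=\E(b,bw+wb)-\E(b^2,w)=\langle(L(w)+R(w))\partial b,\partial b\rangle\\
&\ge2\norm{\partial b}_w^2\ge2e^{2Ks}\norm{\partial P_ta}_\rho^2 .
\end{align*}
Hence $2k(t)\norm{\partial P_ta}_\rho^2\le\tau(a^2P_t\rho)\le\norm a_\M^2\tau(\rho)$. By \eqref{monotone} this extends to $\rho\in L^1_+$.
\end{proof}

\begin{lemma}\label{transport}
Let $(\rho_s)_{s\in[0,T]}$ be admissible with speed $c$. For $r>0$, $\alpha<\beta$ and $\varphi\in\cC_h$ we have
\begin{align}
\norm{P_r(\rho_\beta-\rho_\alpha)}_1&\le(2k(r))^{-1/2}\int_\alpha^\beta c(s)\,ds,\label{L1}\\
\tau\bigl(\varphi P_r(\rho_\beta-\rho_\alpha)\bigr)&\le e^{-Kr}\int_\alpha^\beta c(s)\norm{\partial\varphi}_{P_r\rho_s}\,ds.\label{pushed}
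\end{align}
In particular, $(s,r)\mapsto P_r\rho_s$ is $L^1$-continuous on $[0,T]\times(0,\infty)$.
\end{lemma}

\begin{proof}
By regularity and dominated convergence, \eqref{CE} holds for all $a\in\A_\LM$. By Lemma \ref{feller} it applies to $a=P_r\varphi$ with any $\varphi\in\M_h$. Bounding $\norm{\partial P_r\varphi}_{\rho_s}$ by Lemma \ref{feller} gives \eqref{L1}, and bounding it by $\GE(K,\infty)$ gives \eqref{pushed}.
\end{proof}

\subsection{The action estimate}

For $\eps>0$ let $\p=\eps^{-1}\int_0^\eps P_r\,dr$. This map is normal, positive, unital and $\tau$-symmetric. It sends $L^1$ into $D(\cL^{(1)})$ and $\M$ into $D(\cL)\cap\M$, and $\cL\p=\eps^{-1}(1-P_\eps)$. For $a\in D(\E)$, the vector $\partial\p a$ is an average of the vectors $\partial P_ra$. The balls of $\norm\cdot_\rho$ are closed and convex in $\cH$, so
\begin{equation}\label{mollified}
\norm{\partial\p a}_\rho\le\sup_{0\le r\le\eps}e^{-Kr}\norm{\partial a}_{P_r\rho}\qquad(\rho\in L^1_+).
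\end{equation}

\begin{proposition}[Action estimate]\label{action}
Let $(\rho_s)_{s\in[0,T]}$ be admissible with speed $c$, and let $\Ent(\rho_0)<\infty$. Then $\sigma_s=P_s\rho_s$ is admissible, with a velocity field $\xi$ such that
\[
\int_0^T\norm{\xi_s}_{\sigma_s}^2\,ds+2\,\Ent(\sigma_T)\le2\,\Ent(\rho_0)+\int_0^Te^{-2Ks}c(s)^2\,ds.
\]
\end{proposition}

\begin{proof}
We claim that for self-adjoint $a\in\A_\AM$ and $\alpha<\beta$ with $\Ent(\sigma_\alpha)<\infty$,
\begin{equation}\label{master}
\tau(a(\sigma_\beta-\sigma_\alpha))+\Ent(\sigma_\beta)\le\Ent(\sigma_\alpha)+\frac12\int_\alpha^\beta\bigl(\norm{\partial a}_{\sigma_s}^2+e^{-2Ks}c(s)^2\bigr)\,ds.
\end{equation}
The case $a=0$, $\alpha=0$ then shows that the entropy is finite along $(\sigma_s)$. Since $(\sigma_s)$ is $L^1$-continuous on $(0,T]$, the proposition follows from Lemma \ref{criterion} with $m(s)=\int_0^se^{-2Kx}c(x)^2\,dx-2\,\Ent(\sigma_s)$.

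\emph{Step 1: Averaging.} For $x<\alpha$ redefine $\rho_x=\rho_\alpha$ and $c(x)=0$. Fix $\eps>0$. For $s\in[\alpha,\beta]$ let $Q_s=[s-\eps,s]\times[s+\eps,s+2\eps]$ and
\[
u_s=\eps+\frac1{\eps^2}\iint_{Q_s}P_r\rho_x\,dx\,dr=\eps+P_s\p\Bigl(\frac1\eps\int_{s-\eps}^sP_\eps\rho_x\,dx\Bigr).
\]
The integrands are continuous by Lemma \ref{transport}. The second expression shows that $u_s\in D(\cL^{(1)})$ and that $(u_s)$ is a $C^1$ curve in $L^1$ with
\[
\dot u_s+\cL u_s=\frac1{\eps^2}\int_{s+\eps}^{s+2\eps}P_r(\rho_s-\rho_{s-\eps})\,dr.
\]
Hence \eqref{pushed}, Young's inequality and Lemma \ref{continuity}(b) give
\begin{equation}\label{FP}
2\tau\bigl(\varphi(\dot u_s+\cL u_s)\bigr)\le\norm{\partial\varphi}_{u_s}^2+g_\eps(s)\qquad(\varphi\in\cC_h),
\end{equation}
where $g_\eps(s)=\eps^{-2}\iint_{Q_s}e^{-2Kr}c(x)^2\,dx\,dr$.

\emph{Step 2: Testing.} Let $b=\p a$, $w_s=\chi_\eta(u_s)$ and $\ell_s=\log w_s$. By \eqref{mollified}, $\norm{\partial b}_{u_s}$ is bounded uniformly in $s$ and $\eps\le1$. Moreover $\cL b\in\M$ and $\tau(b\,\cL u_s)=\tau(u_s\cL b)$. Take $\varphi=b+\ell_s$ in \eqref{FP} and apply Lemma \ref{key}. The terms $\tau(\ell_s\cL u_s)$ cancel, leaving
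\begin{equation}\label{tested}
2\tau\bigl((b+\ell_s)\dot u_s\bigr)\le g_\eps(s)+2\norm{\partial b}_{u_s}^2-\norm{\partial b}_{w_s}^2+2\tau\bigl((w_s-u_s)\cL b\bigr).
\end{equation}
As $\eta\searrow0$, the right side tends to $g_\eps(s)+\norm{\partial b}_{u_s}^2$, boundedly in $s$.

Let $F_\eta(x)=\int_0^x\log\chi_\eta(y)\,dy$. This function is convex, and its derivative is bounded on $[\eps,\infty)$. Lemma \ref{trace}(a) with $\Phi=\mathrm{id}$ gives
\[
\tau(F_\eta(u_s))-\tau(F_\eta(u_{s'}))\le\tau(\ell_s(u_s-u_{s'})).
\]
So $s\mapsto\tau(F_\eta(u_s))$ is Lipschitz, with derivative $\tau(\ell_s\dot u_s)$ almost everywhere. Since $u_\alpha=P_\eps\p(\sigma_\alpha+\eps)$, the same lemma with $\Phi=P_\eps\p$ gives $\tau(F_\eta(u_\alpha))\le\tau(F_\eta(\sigma_\alpha+\eps))$.

Now integrate \eqref{tested} over $[\alpha,\beta]$ and let $\eta\searrow0$. We have $F_\eta(x)\nearrow x\log x-x$ and $\tau(u_\beta)=\tau(\sigma_\alpha+\eps)$, so
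\begin{equation}\label{almost}
\tau(b(u_\beta-u_\alpha))+\Ent(u_\beta)\le\Ent(\sigma_\alpha+\eps)+\frac12\int_\alpha^\beta\bigl(\norm{\partial b}_{u_s}^2+g_\eps(s)\bigr)\,ds.
\end{equation}

\emph{Step 3: The limit $\eps\searrow0$.} We have $u_s\to\sigma_s$ in $L^1$. This follows from Lemma \ref{transport} for $s>\alpha$, and from the formula for $u_\alpha$ for $s=\alpha$. Consequently $P_ru_s\to\sigma_s$ uniformly in $r\in[0,\eps]$, and $\tau(bu_s)=\tau(a\,\p u_s)\to\tau(a\sigma_s)$. By \eqref{mollified} and Lemma \ref{continuity}(a),
\[
\limsup_{\eps\searrow0}\norm{\partial b}_{u_s}\le\norm{\partial a}_{\sigma_s},\qquad\liminf_{\eps\searrow0}\Ent(u_\beta)\ge\Ent(\sigma_\beta).
\]
Dominated convergence gives $\Ent(\sigma_\alpha+\eps)\to\Ent(\sigma_\alpha)$. Finally, $\abs{r-x}\le3\eps$ on $Q_s$, so that $\int_\alpha^\beta g_\eps\le e^{6\abs K\eps}\int_\alpha^\beta e^{-2Kx}c(x)^2\,dx$. Thus \eqref{master} follows from \eqref{almost} by Fatou's lemma.
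\end{proof}

\subsection{The gradient flow characterization}

\begin{theorem}\label{main}
Assume that the logarithmic mean is regular for $\E$ and that $\E$ satisfies $\GE(K,\infty)$. Then $\W$ is an extended metric on $\D$, the entropy is lower semicontinuous for $\W$, and $(P_t)$ is an $\EVI_K$ gradient flow of $\Ent$. Moreover, for all $\rho,\sigma\in\D$ and $t>0$,
\begin{gather}
\W(P_t\rho,P_t\sigma)\le e^{-Kt}\W(\rho,\sigma),\label{contraction}\\
\frac{\W(P_t\rho,\sigma)^2}{t}+2\,\Ent(P_t\rho)\le\frac{\W(\rho,\sigma)^2}{k(t)}+2\,\Ent(\sigma).\label{integrated}
\end{gather}
\end{theorem}

\begin{proof}
By \eqref{pushed} and \eqref{speed}, $P_t$ maps an admissible curve of speed $c$ to one of speed at most $e^{-Kt}c$. This gives \eqref{contraction}.

Applied to constant curves, Proposition \ref{action} shows that $(P_t\rho)_{t\ge0}$ is admissible for $\rho\in D(\Ent)$ and that $\Ent(P_t\rho)\le\Ent(\rho)$. So the orbits are locally absolutely continuous on $[0,\infty)$, and the entropy decreases along them.

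By \eqref{L1} we have
\begin{equation}\label{L1W}
\norm{P_r\rho-P_r\sigma}_1\le(2k(r))^{-1/2}\W(\rho,\sigma)\qquad(r>0).
\end{equation}
Letting $r\searrow0$, we see that $\W(\rho,\sigma)=0$ forces $\rho=\sigma$. If $\W(\rho_n,\rho)\to0$, then \eqref{L1W} and Lemma \ref{continuity}(a) give
\[
\Ent(P_r\rho)\le\liminf_n\Ent(P_r\rho_n)\le\liminf_n\Ent(\rho_n),
\]
and $r\searrow0$ yields lower semicontinuity.

To prove \eqref{integrated}, we may assume that $\Ent(\sigma)<\infty$ and $\W(\rho,\sigma)<\lambda<\infty$. Join $\sigma$ to $\rho$ by an admissible curve $(\gamma_s)_{s\in[0,1]}$ of speed at most $\lambda$, and put $\rho_s=\gamma_{k(s)/k(t)}$ for $s\in[0,t]$. The speed of this curve satisfies $c(s)\le\lambda e^{2Ks}/k(t)$, so $\int_0^te^{-2Ks}c(s)^2\,ds\le\lambda^2/k(t)$. The curve $(P_s\rho_s)$ joins $\sigma$ to $P_t\rho$, and its action is at least $\W(P_t\rho,\sigma)^2/t$ by the Cauchy--Schwarz inequality. Proposition \ref{action} and $\lambda\searrow\W(\rho,\sigma)$ give \eqref{integrated}.

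For $\rho,\sigma\in D(\Ent)$ at finite distance, \eqref{integrated} reads
\[
\frac{\W(P_t\rho,\sigma)^2-\W(\rho,\sigma)^2}{2t}\le\frac12\Bigl(\frac1{k(t)}-\frac1t\Bigr)\W(\rho,\sigma)^2+\Ent(\sigma)-\Ent(P_t\rho).
\]
Letting $t\searrow0$ and using Lemma \ref{continuity}(a), we obtain \eqref{EVI} at $t=0$. The semigroup property gives it for all $t\ge0$. If $\Ent(\sigma)=\infty$, there is nothing to prove.
\end{proof}

\section{Geodesic convexity}\label{geodesics}

It remains to derive the geometric consequences of Theorem \ref{main}. The logarithmic mean is assumed to be regular in this section too.

A \emph{geodesic} is a curve $(\gamma_s)_{s\in[0,1]}$ with $\W(\gamma_\alpha,\gamma_\beta)=\abs{\beta-\alpha}\,\W(\gamma_0,\gamma_1)<\infty$. The entropy has \emph{regular sublevel sets} if every curve of bounded entropy that is locally $2$-absolutely continuous for $\W$ is admissible, with speed equal to its metric speed. Under the gradient estimate the entropy bound is unnecessary.

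\begin{proposition}\label{AC}
If $\GE(K,\infty)$ holds, then every $2$-absolutely continuous curve $(\rho_s)_{s\in[0,T]}$ in $(\D,\W)$ is admissible, with speed equal to its metric speed.
\end{proposition}

\begin{proof}
Let $c$ be the metric speed. Fix $r>0$ and a self-adjoint $a\in\A_\AM$. By \eqref{L1W}, the function $s\mapsto\tau(aP_r\rho_s)$ is absolutely continuous. Join $\rho_s$ to $\rho_{s+h}$ by an admissible curve of length at most $\W(\rho_s,\rho_{s+h})+h^2$. By \eqref{L1}, the image of this curve under $P_r$ converges uniformly to $P_r\rho_s$ in $L^1$ as $h\searrow0$. So \eqref{pushed} and Lemma \ref{continuity}(a) give
\[
\frac d{ds}\tau(aP_r\rho_s)\le e^{-Kr}c(s)\norm{\partial a}_{P_r\rho_s}\quad\text{for almost every }s.
\]
Integrate and let $r\searrow0$. Since $\norm{\partial a}_{P_r\rho_s}\to\norm{\partial a}_{\rho_s}$ boundedly, the limit is measurable and \eqref{speed} holds for $(\rho_s)$. Thus the speed is at most $c$. The reverse inequality follows from the definition of $\W$.
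\end{proof}

The first part of the next proof is the argument of \cite[Theorem 3.2]{DS08}. The second is a compactness argument as in \cite[Section 7]{Wir18}.

\begin{theorem}\label{convex}
If $\GE(K,\infty)$ holds, then any $\rho_0,\rho_1\in D(\Ent)$ with $d=\W(\rho_0,\rho_1)<\infty$ are joined by a geodesic. Every such geodesic satisfies
\[
\Ent(\gamma_s)\le(1-s)\Ent(\rho_0)+s\,\Ent(\rho_1)-\frac K2s(1-s)d^2 ,
\]
and in particular lies in $D(\Ent)$.
\end{theorem}

\begin{proof}
Let $(\gamma_s)_{s\in[0,1]}$ be a $\lambda$-Lipschitz curve from $\rho_0$ to $\rho_1$. Apply \eqref{integrated} to $(\gamma_s,\rho_0)$ and $(\gamma_s,\rho_1)$, and add with weights $1-s$ and $s$. The triangle inequality and $(1-s)x^2+sy^2\ge s(1-s)(x+y)^2$ yield
\begin{equation}\label{approx}
\Ent(P_t\gamma_s)\le(1-s)\Ent(\rho_0)+s\,\Ent(\rho_1)+\frac{s(1-s)}2\Bigl(\frac{\lambda^2}{k(t)}-\frac{d^2}t\Bigr).
\end{equation}
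For a geodesic we have $\lambda=d$, and $t\searrow0$ proves the convexity inequality.

For existence, take admissible curves $\gamma^n$ from $\rho_0$ to $\rho_1$ of speed at most $\lambda_n=(d^2+1/n)^{1/2}$, and let $\sigma^n_s=P_{1/n}\gamma^n_s$. By \eqref{approx} these curves lie in one sublevel set $S$ of the entropy. By \eqref{pushed},
\begin{equation}\label{minimizing}
\tau(a(\sigma^n_\beta-\sigma^n_\alpha))\le e^{-K/n}\lambda_n\int_\alpha^\beta\norm{\partial a}_{\sigma^n_s}\,ds
\end{equation}
for self-adjoint $a\in\A_\AM$.

For $\rho\in S$ we have $\norm{(\rho-N)_+}_1\le C/\log N$. So $S$ lies within arbitrarily small distance of the weakly compact sets $\{x\mid0\le x\le N\}$. Every subset of a Banach space with this property is relatively weakly compact (Grothendieck's lemma, \cite[Chapter XIII, Lemma 2]{Die84}). Moreover, $\A_\AM$ separates the points of $L^1$: an element that annihilates $\A_\AM$ also annihilates $\A_\LM\supset P_t\M$ for all $t>0$. Thus the functionals $\tau(a\,\cdot\,)$ with $a\in\A_\AM$ generate the weak topology on the weak closure of $S$.

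By \eqref{minimizing}, the functions $s\mapsto\tau(a\sigma^n_s)$ are equi-Lipschitz. The Eberlein--\v Smulian theorem and a diagonal argument give a subsequence that converges weakly at all rational $s$, hence at all $s$. The limit is a weakly continuous curve $(\sigma_s)$ from $\rho_0$ to $\rho_1$. The map $\rho\mapsto\norm{\partial a}_\rho^2$ is concave and continuous, hence weakly upper semicontinuous. So it is measurable along $(\sigma_s)$, and Fatou's lemma turns \eqref{minimizing} into \eqref{speed} with $c=d$. Therefore $(\sigma_s)$ is $d$-Lipschitz, and it is a geodesic.
\end{proof}

We close with the statement of \cite[Theorem 7.12]{Wir18}, supplemented by the implication (ii)$\Rightarrow$(i). Converses of this kind go back to Kuwada's duality \cite{Kuw10}. They are known for local Dirichlet forms \cite{AES16}, for finite graphs \cite{EF18}, and in the finite and approximately finite-dimensional quantum settings \cite{CM20,Hor19}.

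\begin{theorem}\label{summary}
Assume that the logarithmic mean is regular for $\E$, and consider the following statements.
\begin{enumerate}
\item[(i)] The form $\E$ satisfies $\GE(K,\infty)$.
\item[(ii)] $\W$ is non-degenerate, $(P_t)$ is an $\EVI_K$ gradient flow of $\Ent$, and the entropy has regular sublevel sets.
\item[(iii)] $\W$ is non-degenerate, $(D(\Ent),\W)$ is geodesic, and $\Ent$ is $K$-convex along all its geodesics.
\end{enumerate}
Then \textup{(i)}$\iff$\textup{(ii)}$\implies$\textup{(iii)}.
\end{theorem}

\begin{proof}
We have shown that (i) implies (ii) and (iii). So assume (ii) and fix $t>0$. An $\EVI_K$ gradient flow contracts distances by the factor $e^{-Kt}$ \cite[Proposition 3.1]{DS08}, so \eqref{contraction} holds on $D(\Ent)$.

Let $\rho\in\D\cap\M$ be invertible. On the closure $G$ of $\partial D(\E)_h$ in $\cH$, the norm $\norm\cdot_\rho$ is equivalent to that of $\cH$. Let $N(\zeta)=\sup\{\langle\xi,\zeta\rangle\mid\xi\in G,\ \norm\xi_\rho\le1\}$ be its dual norm. Take $h\in D(\cL)_h$ with $g=\cL h\in\M$. Then $\tau(g)=0$ and $\tau(bg)\le N(\partial h)\norm{\partial b}_\rho$ for $b\in\cC_h$. Also $\rho+sg\ge(1-Cs)\rho$ for some $C>0$ and all $s\ge0$.

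By \eqref{speed}, the curve $(\rho+sg)_{s\in[0,\delta]}$ is admissible for small $\delta$, with speed at most $(1-C\delta)^{-1/2}N(\partial h)$. Its image under $P_t$ has bounded entropy. By contraction and regularity of the sublevel sets, the image is admissible, with $e^{-Kt}$ times this speed bound. Dividing \eqref{CE} by $\delta$ and letting $\delta\searrow0$, we find
\[
\langle\partial P_ta,\partial h\rangle=\tau(aP_tg)\le e^{-Kt}N(\partial h)\norm{\partial a}_{P_t\rho}
\]
for self-adjoint $a\in\A_\AM$. The vectors $\partial h$ are dense in $G$, as one sees by taking $h\in\p\,\cC_h$. By duality and decomposition into real and imaginary parts, the gradient estimate holds for all $a\in\A_\AM$ and all invertible $\rho\in\M_+$.

For fixed $a\in D(\E)$, the estimate for invertible $\rho\in\M_+$ implies it for every $\rho\in L^1_+$. Indeed, apply it to $\chi_\eta(\rho)+\delta$, let $\delta\searrow0$, use $P_t\chi_\eta(\rho)\le P_t\rho$, and let $\eta\searrow0$. In particular, $P_t\A_\AM\subset\A_\LM$.

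For bounded $\rho$, both sides of the estimate are continuous in $a\in D(\E)$. It therefore remains to show that $\A_\AM$ is dense in $D(\E)$. Two densities that agree on $\A_\AM$ are at distance zero, because the curve that jumps from one to the other is admissible with zero velocity. Since $1\in\A_\AM$ and $\W$ is non-degenerate, $\A_\AM$ separates the points of $L^1$ and is thus dense in $L^2$. Hence $P_t\A_\AM$ is dense in $D(\E)$, and so is $\A_\LM$. Regularity at $\rho=1/\tau(1)$ shows that $\A_\LM$ lies in the weak closure of $\A_\AM$ in $D(\E)$, which is its norm closure.
\end{proof}

\end{document}
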